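\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Quadratic subfields and square power classes]{Quadratic subfields and square power classes over biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a biquadratic extension $K/F$, the Galois module $K^\times/K^{\times 2}$ is known to be a sum of indecomposables of at most nine types, with multiplicities governed by quaternion algebras over $F$. We give a short proof of the decomposition and the multiplicities together. It rests on factoring elements of square norm over the three quadratic subfields, and it uses no embedding problems. We also show that the two largest exceptional summands are distinguished by whether $-1$ is a norm from $K$.
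\end{abstract}

\maketitle

\parskip=6pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

When a field $K$ contains a primitive $p$th root of unity, its elementary $p$-abelian extensions are classified by the subspaces of $K^\times/K^{\times p}$. If $K/F$ is Galois, the subspaces stable under $\Gal(K/F)$ give the extensions that remain Galois over $F$, so one would like to know $K^\times/K^{\times p}$ as a module. It was decomposed for cyclic extensions of $p$-power degree in \cite{MS,MSS}. Noncyclic groups are studied in \cite{Eimer,HMNST} under hypotheses on the base field.

For the Klein $4$-group and $p=2$ the answer is known over every field of characteristic not $2$, and it was obtained in two stages. Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} decomposed the module, describing the summands by the solvability of systems of equations. Chemotti, Min\'a\v{c}, Nguyen, Schultz, Swallow and T\^an \cite{CMNSST} then expressed the multiplicities in terms of $\Br(F)$. Their proof starts from the construction in \cite{CMSS}, converts each system into an embedding problem for a group of order at most $32$, and applies Fr\"ohlich's formula for the obstruction.

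Here we replace both stages with one argument. An element of $K^\times$ whose norm to $F$ is a square is a product $k_1k_2k_3$ of elements of the three quadratic subfields, and the Galois action on the class of such a product can simply be written down. The resulting formula, Equation (\ref{eq:norms}), does three jobs. It produces the conditions in $\Br(F)$, it computes the fixed submodule, and it shows that the summands we build leave nothing out. No result of \cite{CMSS} or \cite{CMNSST} is assumed.

\subsection{Statement of main results}

Let $\operatorname{char}(F)\neq 2$, and let $K=F(\sqrt{a_1},\sqrt{a_2})$ have degree $4$ over $F$. The group $G=\Gal(K/F)$ has generators $\sigma_1,\sigma_2$ with $\sigma_i(\sqrt{a_j})=(-1)^{\delta_{ij}}\sqrt{a_j}$. Put $a_3=a_1a_2$, and for $i\in\{1,2,3\}$ put
\[
K_i=F(\sqrt{a_i}),\qquad \overline{G_i}=\Gal(K_i/F),\qquad \cN_i=N_{K_i/F}(K_i^\times).
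\]
Let $\overline{G_0}=G$, and let $\overline{G_4}$ be the trivial group. We write $J=K^\times/K^{\times2}$ \emph{additively}, with $[\gamma]$ the class of $\gamma$. The operators $x=1+\sigma_1$ and $y=1+\sigma_2$ satisfy $x^2=y^2=0$ and
\[
x[\gamma]=[N_{K/K_2}(\gamma)],\qquad y[\gamma]=[N_{K/K_1}(\gamma)],\qquad xy[\gamma]=[N_{K/F}(\gamma)].
\]
For $i=1,2,3$ the module $\FF[\overline{G_i}]$ is the quotient of $\FF[G]$ by $y$, $x$, $x+y$ respectively. For $n\geq1$ we also need the modules with the following $\FF$-bases and actions:
\begin{align*}
\Omega^{n}&:\quad u_0,\dots,u_n,\ v_1,\dots,v_n, && xu_{i-1}=v_i=yu_i,\quad yu_0=xu_n=0;\\
\Omega^{-n}&:\quad u_1,\dots,u_n,\ v_0,\dots,v_n, && yu_i=v_{i-1},\quad xu_i=v_i.
\end{align*}
Here $1\leq i\leq n$, and in both modules the $v$'s form a basis of the fixed part.

Denote by $(a,b)$ the class of a quaternion algebra in the additive group $\Br(F)$, and let $\cS$ be the span of $(a_1,a_1)$, $(a_1,a_2)$ and $(a_2,a_2)$. Following \cite{CMNSST}, consider these subspaces of $[F^\times]\subseteq J^G$:
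\begin{gather*}
A=[N_{K/F}(K^\times)],\qquad B=\{[f]:(a_1,f)\in\cS\},\qquad C=\{[f]:(a_2,f)\in\cS\},\\
D=\{[f]:(a_3,f)\in\cS\},\qquad V=B\cap C.
\end{gather*}
As $[f]\in B$ and $[g]\in C$ run over the solutions of
\begin{equation}\label{eq:W}
(a_2,f)+(a_1,g)\in\cS,
\end{equation}
the classes $[f]$, $[g]$ and $[fg]$ fill out subspaces $W_B$, $W_C$ and $W_D$ respectively. These conditions do not depend on the representatives $f,g\in F^\times$, because the kernel of $F^\times/F^{\times2}\to J$ is $\Lambda=\{1,a_1,a_2,a_3\}$. Finally, set
\[
\varepsilon=\begin{cases}1&\text{if $\cS=0$ and $[N_{K/K_1}(K^\times)]\cap[N_{K/K_2}(K^\times)]\subseteq[F^\times]$,}\\ 0&\text{otherwise.}\end{cases}
\]

The next two theorems comprise \cite[Th.~1]{CMSS} and \cite[Ths.~1 and 2]{CMNSST}. The summand $X$ is called exceptional, and the others unexceptional.

\begin{theorem}\label{th:unexceptional}
There is a decomposition of $\FF[G]$-modules
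\[
J=X\oplus Y_0\oplus Y_1\oplus Y_2\oplus Y_3\oplus Y_4\oplus Z_1\oplus Z_2
\]
in which $X$ is as in Theorem \ref{th:exceptional}, each $Y_i$ is a direct sum of copies of $\FF[\overline{G_i}]$, and each $Z_i$ is a direct sum of copies of $\Omega^i$. The numbers of copies, which may be infinite, are
\begin{align*}
\mult(Y_0)&=\dim A, & \mult(Y_1)&=\codim(W_B\hookrightarrow B),\\
\mult(Y_2)&=\codim(W_C\hookrightarrow C), & \mult(Y_3)&=\codim(W_D\hookrightarrow D),
\end{align*}
\begin{align*}
\mult(Y_4)&=\codim(B+C+D\hookrightarrow[F^\times])-\varepsilon,\\
\mult(Z_1)&=\codim(A\hookrightarrow V),\\
\mult(Z_2)&=\codim(V\hookrightarrow W_B)=\codim(V\hookrightarrow W_C).
\end{align*}
\end{theorem}

\begin{theorem}\label{th:exceptional}
The summand $X$ is isomorphic to
\begin{itemize}
\item $\{0\}$ if $\dim\cS=3$, and $\FF$ if $\dim\cS=2$;
\item $\Omega^{-1}$ if $\dim\cS=1$ and $(a_1,a_i)=(a_2,a_i)=0$ for some $i\in\{1,2,3\}$;
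\item $\FF\oplus\FF$ if $\dim\cS=1$ and there is no such $i$;
\item $\Omega^{-2}$ if $\cS=0$ and $\varepsilon=0$;
\item $\Omega^{-1}\oplus\Omega^{-1}$ if $\cS=0$ and $\varepsilon=1$.
\end{itemize}
\end{theorem}

By the Krull--Schmidt--Azumaya theorem, every decomposition of $J$ into indecomposables has the same number of summands of each type. The division of the trivial summands between $X$ and $Y_4$ is a convention, and ours is that of \cite{CMSS,CMNSST}.

\begin{remark*}
These statements correct two slips in the arXiv text of \cite{CMNSST}. Its Theorem 2 prints $\Omega^1$ for $\Omega^{-1}$. Also, its definition of $\varepsilon$ omits the condition $\cS=0$. The omission is harmless in Theorem \ref{th:exceptional}, but the condition is needed for $\mult(Y_4)$. For example, for $\QQ_3(\sqrt{-1},\sqrt3)/\QQ_3$ the action on $J$ is trivial and $[F^\times]=0$, so the formula would otherwise give $-1$.
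\end{remark*}

We use Kummer theory, Hilbert 90 for quadratic extensions, and the basic properties of $(a,b)$: it is symmetric and bilinear on square classes, and $(a_i,f)=0$ exactly when $f\in\cN_i$. The one further fact we need about quaternion algebras is the common slot lemma, whose proof we recall.

\begin{proposition}[{\cite[Th.~III.4.13]{Lam}}]\label{prop:slot}
If $(a,f)=(b,g)$, then this class equals both $(a,h)$ and $(b,h)$ for some $h\in F^\times$.
\end{proposition}

\begin{proof}
If the class is zero, take $h=1$. Otherwise it is the class of a quaternion division algebra that contains pure quaternions with squares $a$ and $b$. The pure quaternions form a $3$-dimensional space, so some nonzero pure $z$ is orthogonal to both, that is, anticommutes with both. Take $h=z^2$.
\end{proof}

\subsection{Outline of paper}

Section \ref{sec:unexceptional} proves the factorization and builds the unexceptional summands other than $Y_4$. Section \ref{sec:exceptional} supplies $X$ and $Y_4$ and finishes the proof of both theorems. We retain from \cite{CMSS} the idea of building summands over a basis of the fixed part, the shapes of those summands, and the map $T$ of Section \ref{sec:exceptional}. Section \ref{sec:realizability}, which the proofs do not need, gives a simpler description of $\varepsilon$ and two examples.

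\section{The unexceptional summands and their multiplicities}\label{sec:unexceptional}

Suppose that $\gamma=k_1k_2k_3$ with $k_i\in K_i^\times$, and write $n_i=N_{K_i/F}(k_i)$. Then
\begin{equation}\label{eq:norms}
N_{K/K_1}(\gamma)=k_1^2\,n_2n_3,\quad N_{K/K_2}(\gamma)=k_2^2\,n_1n_3,\quad N_{K/K_3}(\gamma)=k_3^2\,n_1n_2,
\end{equation}
and so $N_{K/F}(\gamma)=(n_1n_2n_3)^2$. Two classical lemmas tell us which elements $\gamma$, and which pairs $n_1n_3,\,n_2n_3$, arise in this way. For the first, compare \cite[Exercise 5]{CF} and \cite[Th.~4]{DMSS}.

\begin{lemma}\label{le:factor}
If $N_{K/F}(\gamma)=t^2$ with $t\in F^\times$, then $\gamma=k_1k_2k_3$ with $k_i\in K_i^\times$ and $n_1n_2n_3=t$.
\end{lemma}

\begin{proof}
For $i=1,2$ the element $N_{K/K_i}(\gamma)/t$ has norm $1$ in $K_i/F$. By Hilbert 90 it equals $k_i/\sigma_i(k_i)=k_i^2/n_i$ for some $k_i\in K_i^\times$. Then $k_3=\gamma/(k_1k_2)$ satisfies
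\[
k_3\,\sigma_2(k_3)=\frac{t}{n_1n_2}=k_3\,\sigma_1(k_3).
\]
Thus $\sigma_1(k_3)=\sigma_2(k_3)$, so $k_3\in K_3^\times$ and $n_3=t/(n_1n_2)$.
\end{proof}

\begin{lemma}\label{le:pairs}
For $f,g\in F^\times$, we have $(a_1,f)=(a_2,g)$ if and only if $f=n_1n_3$ and $g=n_2n_3$ for some $n_i\in\cN_i$.
\end{lemma}

\begin{proof}
Given such $n_i$, we have $(a_1,f)+(a_2,g)=(a_3,n_3)=0$. Conversely, Proposition \ref{prop:slot} gives $h$ with $(a_1,f/h)=(a_2,g/h)=(a_3,h)=0$.
\end{proof}

Let $\nu:J\to F^\times/F^{\times2}$ be induced by $N_{K/F}$, and let $M=\ker\nu$. By Lemma \ref{le:factor}, $M=[K_1^\times K_2^\times K_3^\times]$. We record the action of $G$ in the linear map
\[
\partial:J\to J\oplus J,\qquad \partial w=\binom{xw}{yw},
\]
whose kernel is $J^G$.

\begin{proposition}\label{prop:image}
The space $\partial M$ is spanned by the vectors $\binom b0$, $\binom 0c$ and $\binom dd$ with $b\in B$, $c\in C$ and $d\in D$. In particular, $xM+yM=B+C+D$.
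\end{proposition}

\begin{proof}
Equation (\ref{eq:norms}) gives
\[
\partial[k_1k_2k_3]=\binom{[n_1]+[n_3]}{[n_2]+[n_3]}.
\]
This lies in the stated span, since $[n_1]\in B$, $[n_2]\in C$ and $[n_3]\in D$. Conversely, each listed vector has the form $\binom{[f]}{[g]}$ with $(a_1,f)+(a_2,g)\in\cS$. Multiplying $f$ and $g$ by suitable elements of $\{1,a_1,a_2,a_3\}$ makes this sum zero without changing $[f]$ or $[g]$. The vector then lies in $\partial M$ by Lemma \ref{le:pairs}.
\end{proof}

The rest of this section is linear algebra. Since $x$ and $y$ commute and have square zero, every nonzero $\FF[G]$-module has a nonzero fixed element. Applying this to a kernel, we see that
\begin{equation}\label{eq:principle}
\text{a module map that is injective on the fixed part is injective.}
\end{equation}

\begin{proposition}\label{prop:U}
There is a submodule $U=Y_0\oplus Y_1\oplus Y_2\oplus Y_3\oplus Z_1\oplus Z_2$ of $J$, with summands and multiplicities as in Theorem \ref{th:unexceptional}, such that
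\[
U^G=B+C+D,\qquad xyU=xyJ,\qquad M\subseteq U+J^G.
\]
\end{proposition}

\begin{proof}
By bilinearity any two of $B,C,D$ meet in $V$, and by transitivity of norms $A\subseteq V$. For $[f]\in B$ and $[g]\in C$, expanding $(a_3,fg)$ shows that (\ref{eq:W}) is equivalent to $[f]+[g]\in D$. Hence $W_D=D\cap(B+C)$. It also follows that the space of pairs $b\in B/V$, $c\in C/V$ with $b+c\in D/V$ maps isomorphically onto each of $W_B/V$, $W_C/V$ and $W_D/V$, by way of $b$, $c$ and $b+c$. Lift a basis of this space to pairs $b_j\in B$, $c_j\in C$.

Choose the remaining elements in the first column of the table below. The first five rows of that column form a basis of $B+C$, because $B\cap C=V$. The last row extends it to a basis of $B+C+D$, because $W_D=D\cap(B+C)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
\text{fixed elements}&\text{generators}&\text{type}&\text{sum}\\ \hline
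a\text{ in a basis of }A& w\text{ with }xyw=a&\FF[G]&Y_0\\
v\text{ in a basis of }V\bmod A&\text{lifts of }\binom v0,\binom 0v&\Omega^1&Z_1\\
b_j,\ c_j&\text{lifts of }\binom{b_j}0,\binom{c_j}{b_j},\binom0{c_j}&\Omega^2&Z_2\\
b\text{ in a basis of }B\bmod W_B&\text{a lift of }\binom b0&\FF[\overline{G_1}]&Y_1\\
c\text{ in a basis of }C\bmod W_C&\text{a lift of }\binom 0c&\FF[\overline{G_2}]&Y_2\\
d\text{ in a basis of }D\bmod W_D&\text{a lift of }\binom dd&\FF[\overline{G_3}]&Y_3
\end{array}
\]
For each entry of the first column, choose generators as in the second, where a lift is a preimage under $\partial$. The element $w$ exists because $A=xyJ$. The lifts exist by Proposition \ref{prop:image}; in the third row, note that the three vectors add up to $\binom{b_j+c_j}{b_j+c_j}$ and that $b_j+c_j\in D$.

Each choice defines a map to $J$ from a module of the indicated type, taking a basis of its fixed part to the given fixed elements. By (\ref{eq:principle}), the map from the direct sum of all these modules is injective. Its image $U$ therefore has the required summands and multiplicities, with $U^G=B+C+D$ and $xyU=A=xyJ$.

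The first two rows show that $\partial U\supseteq V\oplus V$, since $\partial(yw)=\binom a0$ and $\partial(xw)=\binom 0a$. The third row then gives $\binom b0,\binom0c,\binom dd\in\partial U$ for all $b\in W_B$, $c\in W_C$ and $d\in W_D$, and the last three rows extend this to $B$, $C$ and $D$. By Proposition \ref{prop:image} we have $\partial M\subseteq\partial U$, which says that $M\subseteq U+J^G$.
\end{proof}

\section{The exceptional summand and the space $\cS$}\label{sec:exceptional}

Two things remain to be understood: the fixed classes outside $[F^\times]$, and the classes outside $M$ that are killed by $xy$. For both we use the map $T$ of \cite{CMSS}.

If $[\gamma]\in J^G$, then $N_{K/K_i}(\gamma)$ is a square in $K$. It therefore has a class in
\[
(K_i^\times\cap K^{\times2})/K_i^{\times2}\simeq\Lambda/\{1,a_i\}\simeq\FF.
\]
These three classes define a linear map $T:J^G\to\FF^3$. We write $\chi_i:\Lambda\to\FF$ for the homomorphism with kernel $\{1,a_i\}$.

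\begin{proposition}\label{prop:T}
The map $T$ has kernel $[F^\times]$ and rank $3-\dim\cS$.
\end{proposition}

\begin{proof}
Clearly $T$ kills $[F^\times]$. Suppose that $T[\gamma]=0$. The field $L=K(\sqrt\gamma)$ is Galois over $F$ because $[\gamma]$ is fixed. If $\tau\in\Gal(L/F)$ restricts to the generator of $\Gal(K/K_i)$, then $\sqrt\gamma\,\tau(\sqrt\gamma)$ is a square root of $N_{K/K_i}(\gamma)$. It thus lies in $K_i$ and is fixed by $\tau$, which forces $\tau^2=1$. The same conclusion holds if $\tau$ is trivial on $K$. So $\Gal(L/F)$ is elementary abelian, and Kummer theory gives $[\gamma]\in[F^\times]$.

For any fixed class $[\gamma]$ we have $N_{K/K_1}(\gamma)\in\{1,a_2\}K_1^{\times2}$, so $N_{K/F}(\gamma)\in F^{\times2}$. Hence $J^G\subseteq M$. By (\ref{eq:norms}), a class $[k_1k_2k_3]$ is fixed exactly when the square classes of $f=n_1n_3$ and $g=n_2n_3$ lie in $\Lambda$, and its image under $T$ is then
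\[
\phi(f,g)=\bigl(\chi_1(g),\chi_2(f),\chi_3(fg)\bigr).
\]
By Lemma \ref{le:pairs}, the pairs that occur form the kernel $P$ of the surjection $\Lambda\times\Lambda\to\cS$ given by $(a_1,f)+(a_2,g)$. Thus $T(J^G)=\phi(P)$ and $\dim P=4-\dim\cS$. The only nontrivial pair killed by $\phi$ is $f=a_2$, $g=a_1$, and it belongs to $P$. Therefore $\dim\phi(P)=3-\dim\cS$.
\end{proof}

Next, $xyw=0$ if and only if $\nu(w)\in\Lambda$. For such a class $w=[\gamma]$, both $xw$ and $yw$ are fixed. The norm of $N_{K/K_j}(\gamma)$ from $K$ to $K_i$ is a square in $K_i$ if $i=j$, and is $N_{K/F}(\gamma)$ if $i\neq j$. This gives the following values.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\nu(w)&1&a_1&a_2&a_3\\ \hline
T(xw)&(0,0,0)&(0,0,1)&(1,0,1)&(1,0,0)\\
T(yw)&(0,0,0)&(0,1,1)&(0,0,1)&(0,1,0)
\end{array}
\end{equation}
To see which columns occur, consider the radical of the quaternion pairing on $\Lambda$,
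\[
\Lambda_0=\{\ell\in\Lambda:(a_1,\ell)=(a_2,\ell)=0\}.
\]
The next lemma is a case of the biquadratic norm principle (see \cite{EL}), and we prove it by a well-known identity.

\begin{lemma}\label{le:radical}
We have $\nu(J)\cap\Lambda=\Lambda_0$.
\end{lemma}

\begin{proof}
A norm from $K$ lies in $\cN_1\cap\cN_2$, which gives one inclusion. For $\ell\in\Lambda_0$, write $\ell=N_{K_1/F}(\alpha)=N_{K_2/F}(\beta)$, choosing the sign of $\beta$ so that $\alpha+\beta\neq0$. Then
\[
N_{K/K_1}(\alpha+\beta)=\alpha^2+\alpha\Tr_{K_2/F}(\beta)+\ell=\alpha\bigl(\Tr_{K_1/F}(\alpha)+\Tr_{K_2/F}(\beta)\bigr).
\]
This lies in $\alpha F^\times$, so $\nu[\alpha+\beta]=\ell$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:unexceptional} and \ref{th:exceptional}]
Take $U$ from Proposition \ref{prop:U}. It is enough to find a submodule $X$, of the type stated in Theorem \ref{th:exceptional}, such that
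\begin{enumerate}
\item[(i)] $\nu(X)\supseteq\Lambda_0$;
\item[(ii)] $X^G+[F^\times]=J^G$;
\item[(iii)] $X^G\cap[F^\times]$ has dimension $\varepsilon$ and meets $B+C+D$ trivially.
\end{enumerate}
Indeed, let $Y_4$ be a complement of $(X^G\cap[F^\times])\oplus(B+C+D)$ in $[F^\times]$. It has the required dimension, and $J^G=X^G\oplus U^G\oplus Y_4$. The sum $X+U+Y_4$ thus contains $J^G$, and it is direct by (\ref{eq:principle}). Now let $w\in J$. Since $xyU=xyJ$, we can subtract an element of $U$ to arrange that $xyw=0$. Then $\nu(w)\in\Lambda_0$ by Lemma \ref{le:radical}, so by (i) we can subtract an element of $X$ to arrange that $w\in M\subseteq U+J^G$. Hence $J=X\oplus U\oplus Y_4$.

We construct $X$ according to the dimension of $\Lambda_0$. In each case (i) will be evident, and (ii) and (iii) are checked using Proposition \ref{prop:T}.

\emph{Case 1: $\Lambda_0$ is trivial.} Then $\cS\neq0$, so $\varepsilon=0$. Take $X$ to be a complement of $[F^\times]$ in $J^G$. This is a trivial module of dimension $3-\dim\cS$.

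\emph{Case 2: $\Lambda_0=\{1,a_i\}$.} The pairing is nonzero and factors through the line $\Lambda/\Lambda_0$, so $\dim\cS=1$ and $\varepsilon=0$. Let $X$ be generated by a class $w$ with $\nu(w)=a_i$. By (\ref{eq:table}), $T(xw)$ and $T(yw)$ are independent, and so they form a basis of the image of $T$. Hence $X\simeq\Omega^{-1}$ by (\ref{eq:principle}), and $J^G=X^G\oplus[F^\times]$.

\emph{Case 3: $\Lambda_0=\Lambda$, that is, $\cS=0$.} Let $X$ be generated by classes $w_1,w_2$ with $\nu(w_i)=a_i$. By (\ref{eq:table}), $T$ takes $yw_1,xw_1,xw_2$ to a basis of $\FF^3$, which gives (ii), and
\begin{equation}\label{eq:e}
e=xw_1+yw_2\in\ker T=[F^\times].
\end{equation}

If $\varepsilon=0$, there are classes $w,w'$ with $xw=yw'\notin[F^\times]$. Both $w$ and $w'$ are killed by $xy$, and $T(xw)=T(yw')\neq0$. By (\ref{eq:table}) this forces $\nu(w)=a_1$ and $\nu(w')=a_2$. We may therefore choose $w_1=w$ and $w_2=w'$, so that $e=0$. Then $X\simeq\Omega^{-2}$ by (\ref{eq:principle}), and $X^G\cap[F^\times]=0$.

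If $\varepsilon=1$, then $e\notin B+C+D$. For otherwise Proposition \ref{prop:image} gives $e=xm+ym'$ with $m,m'\in M$, and $x(w_1+m)=y(w_2+m')$ is an element of $xJ\cap yJ$ outside $[F^\times]$. In particular $e\neq0$, so $yw_1,xw_1,yw_2,xw_2$ are independent. Hence $X\simeq\Omega^{-1}\oplus\Omega^{-1}$ by (\ref{eq:principle}), and $X^G\cap[F^\times]=\{0,e\}$. This gives (iii) and completes the proof.
\end{proof}

\section{Realizability when $\cS=0$}\label{sec:realizability}

Lemma \ref{le:factor} also reduces the computation of $\varepsilon$ to one norm equation. The same equation appears in work of Merkurjev and Scavia \cite[Th.~1.4]{MerkurjevScavia}, who show that the Massey product $\langle a_3,a_1,a_2,a_3\rangle$ is defined exactly when $(a_1,a_2)=0$ and $-1\in N_{K/F}(K^\times)$. Their theorem suggested the following statement.

\begin{proposition}\label{prop:minus.one}
Suppose that $\cS=0$. Then $\varepsilon=0$ if and only if $-1\in N_{K/F}(K^\times)$.
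\end{proposition}

\begin{proof}
Write $w_i=[\gamma_i]$ and $e=[f]$ in (\ref{eq:e}), with $f\in F^\times$. In Case 3 we found that $e=0$ if $\varepsilon=0$, and that $e\notin B+C+D$ if $\varepsilon=1$. Since $\cS=0$, we have $B+C+D=[\cN_1\cN_2\cN_3]$ and $a_1,a_2\in\cN_1$. Thus $\varepsilon=0$ exactly when $f\in\cN_1\cN_2\cN_3$. By (\ref{eq:norms}) and Lemma \ref{le:factor}, this means that $f^2$ is a norm from $K$. So it suffices to show that $-f^2$ is always a norm from $K$.

There are $t\in F^\times$ and $k\in K^\times$ with
\[
N_{K/F}(\gamma_1)=a_1t^2,\qquad N_{K/K_2}(\gamma_1)\,N_{K/K_1}(\gamma_2)=fk^2.
\]
Applying $N_{K/K_1}$ to the second equation and taking square roots gives $fN_{K/K_1}(k/\gamma_2)=\pm t\sqrt{a_1}$. Applying $N_{K_1/F}$ now gives $f^2N_{K/F}(k/\gamma_2)=-N_{K/F}(\gamma_1)$, as needed.
\end{proof}

Both possibilities occur over $\mathbb{Q}$. In the examples below each of $a_1,a_2$ is a sum of two squares, so $(a_1,a_1)=(a_2,a_2)=0$.

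\begin{example}
For $K=\QQ(\sqrt5,\sqrt{29})$, the equation $29=7^2-5\cdot2^2$ gives $\cS=0$. Since $N_{K/\QQ}(4-\sqrt5+\sqrt{29})=-4^4$, the element $-1$ is a norm. Hence $X\simeq\Omega^{-2}$.
\end{example}

\begin{example}
For $K=\QQ(\sqrt{13},\sqrt{17})$, the equation $13=9^2-17\cdot2^2$ gives $\cS=0$. Here $N_{K/\QQ}(5-\sqrt{13}+2\sqrt{17})=-25\cdot2^4$, whereas $25$ is not a norm from $K$ \cite[Exercise 5.3]{CF}. So $-1$ is not a norm, and $X\simeq\Omega^{-1}\oplus\Omega^{-1}$.
\end{example}

\end{document}
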